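\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}

\title{Global continuation of planar flames\\ with Lewis number below one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study the uniqueness of planar flames for the thermo-diffusive system $u_t=u_{xx}+vf(u)$, $v_t=\ell^{-1}v_{xx}-vf(u)$. Uniqueness is classical for Lewis numbers $\ell\ge1$ and is known to fail for suitably constructed rates $f$ when $\ell<1$. We prove that for nondecreasing rates the exact threshold is $\ell=1/2$. If $\ell\ge1/2$, every nondecreasing ignition rate has a unique flame. For each $\ell<1/2$, even the Arrhenius law with an ignition cut-off can have three flames. On the other hand, uniqueness holds for all $\ell>0$ if $uf'(u)/f(u)$ is nonincreasing. This covers the Arrhenius law whenever the ignition temperature is at least twice the temperature of the fresh gas. Without an ignition temperature, the same conditions imply that the admissible speeds form a half-line. The proofs use shooting. As in the global continuation of monotone wavefronts due to Gomez and Trofimchuk, a sign analysis of the variational equation shows that every flame is nondegenerate.
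\end{abstract}

\section{Introduction and main results}

Our purpose is to find out when the thermo-diffusive system of combustion theory
\begin{equation}\label{pde}
u_t=u_{xx}+vf(u),\qquad v_t=\ell^{-1}v_{xx}-vf(u),\qquad x\in\R,
\end{equation}
has only one planar flame. Here $u$ is the normalized temperature, $v$ is the concentration of the reactant, and $\ell>0$ is the Lewis number. A \emph{flame} of speed $c>0$ is a solution $(u,v)=(U,V)(x+ct)$ with $0\le U,V\le1$ and
\begin{equation}\label{tw}
\begin{gathered}
U''-cU'+Vf(U)=0,\qquad \ell^{-1}V''-cV'-Vf(U)=0,\\
(U,V)(-\infty)=(0,1),\qquad (U,V)(+\infty)=(1,0).
\end{gathered}
\end{equation}
The derivatives $U',V'$ are locally absolutely continuous, and the equations hold almost everywhere. Translates of a flame are identified. Throughout, the rate $f$ satisfies
\begin{description}
\item[(M)] For some $\theta\in[0,1)$, $f=0$ on $[0,\theta]$, while $f>0$, $f'\ge0$ and $f\in C^2$ on $(\theta,1]$. The restriction of $f$ to $(\theta,1]$ has a $C^1$ extension to $[\theta,1]$. If $\theta=0$, then $f(0+)=0$.
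\end{description}
Thus $f$ may jump at an ignition temperature $\theta>0$. The basic example is the Arrhenius law
\begin{equation}\label{arr}
f(u)=\exp\Big(-\frac{\beta(1-u)}{1-\alpha(1-u)}\Big),\qquad \theta<u\le1,
\end{equation}
with Zeldovich number $\beta>0$ and heat release parameter $\alpha\in[0,1]$.

Problem \eqref{tw} has a large literature, see \cite{BNS,Bo,Ka,Ma,VVV,ZBLM} and the references there. For $\ell=1$ it reduces to a scalar equation, and the picture is complete: there is exactly one flame if $\theta>0$, and a closed half-line of speeds if $\theta=0$. These conclusions persist for $\ell>1$, by the work of Kanel' \cite{Ka} and Marion \cite{Ma}. For $\theta>0$ and arbitrary $\ell$, existence was proved by Berestycki, Nicolaenko and Scheurer \cite{BNS}.

Much less is known for $\ell<1$, although this range includes lean hydrogen flames ($\ell\approx0.3$). Examples of Bachelis and Melamed \cite{BM} and of Bonnet \cite{Bo} show that uniqueness can then fail for suitably constructed rates. The closest positive result that we know is due to Chen, Liu and Qi \cite{CLQ}. For the autocatalytic rates $f(u)=u^n$ they proved that the speeds form a half-line for every $\ell$, which completed the study begun in \cite{BN,CQ}. To our knowledge, it has remained open whether the flame is unique for $\ell<1$ when $f$ is increasing, and in particular when $f$ is the Arrhenius law \eqref{arr}. We determine exactly the Lewis numbers for which the answer is affirmative.

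The difficulty is that the comparison arguments available for $\ell\ge1$ break down. Gomez and Trofimchuk \cite{GT} met a similar obstacle in delayed reaction-diffusion equations without quasi-monotonicity (see also \cite{TV}). Their idea was to avoid comparing fronts. Instead they proved that the linearization along \emph{each} monotone front is nondegenerate, by controlling the signs of solutions of a linear equation. A branch given locally by the Lyapunov--Schmidt method of \cite{HL} then continues globally. We likewise prove nondegeneracy for \eqref{tw}. In our case shooting reduces the problem to an explicit scalar equation, and the work lies in the sign analysis. For $\ell<1$ the variational equation has negative feedback. We control it with an invariant region bounded by a moving parabola, whereas the discrete Lyapunov functional of \cite{MPS} is used in \cite{GT}.

To state the results we first describe the reduction. Put
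\[
s=-c\xi,\quad T(s)=1-U(\xi),\quad v(s)=V(\xi),\quad \mu=c^{-2},\quad F(T)=f(1-T),\quad T_*=1-\theta,
\]
and let a dot denote $d/ds$. Then $\ddot T+\dot T=\ell^{-1}\ddot v+\dot v=\mu vF(T)$. Since $T$ and $v$ are bounded, so are their first two derivatives, and therefore $\dot T,\dot v\to0$ at $\pm\infty$. Hence $Z:=T+\dot T=v+\ell^{-1}\dot v$, and flames correspond to the orbits of
\begin{equation}\label{sys}
\dot Z=\mu vF(T),\qquad \dot v=\ell(Z-v),\qquad \dot T=Z-T
\end{equation}
that go from $(0,0,0)$ to $(1,1,1)$ with $0\le T,v\le1$. We will use the notation
\begin{equation}\label{not}
\begin{gathered}
q=Z-T,\qquad \eta=\mu F(T),\qquad \rho=\eta v,\qquad \kappa=\rho/q,\\
a=\frac{\dot v}{v},\qquad j=\frac{\ell q}{v},\qquad \delta=\frac{\ell(T-v)}{v},\qquad A=\frac{\ell Z}{v}=\ell+a=\ell+j+\delta .
\end{gathered}
\end{equation}
Let $\sigma>0$ be defined by $\sigma^2+\ell\sigma=\ell\mu F(0)$, so that $\sigma\le\mu F(0)$.

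\begin{lemma}\label{l1}
Up to translation, \eqref{sys} has a unique solution that tends to $0$ and has $T>0$ as $s\to-\infty$. While $T<T_*$, the functions $Z,v,T,\dot Z,\dot v,\dot T$ are positive, and $T$ takes all values in $(0,T_*)$. Along this solution, $a$ and $q/T$ are $C^1$ functions of $(T,\mu,\ell)$ for $0\le T<T_*$, and both equal $\sigma$ at $T=0$.
\end{lemma}

We call this solution \emph{the orbit}, and we write $Z(T,\mu)$, $v(T,\mu)$ when $T$ is the independent variable. The orbit is considered for $T<T_*$. If it reaches $T_*$ in finite time, we include that moment, with $F(T_*)$ understood as $F(T_*-)$. Note that $\dot\eta\le0$ by (M).

\begin{lemma}\label{l2}
The orbit has the following properties.
\begin{enumerate}
\item[(i)] $\dot a\le0$, and $\dot a(s)<0$ if $\dot\eta<0$ somewhere in $(-\infty,s]$. The sign of $\delta$ is that of $1-\ell$, and
\begin{equation}\label{apr}
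q\le\sigma T,\qquad Z^2\ge2\mu\min\{1,\ell\}\int_0^TtF(t)\,dt .
\end{equation}
\item[(ii)] If $\ell<1$ and $q(s_0)\ge T(s_0)$, then $T<(e-1)q$ on $(-\infty,s_0]$.
\item[(iii)] If $1/2\le\ell<1$, then $4\delta^2Z\le q$ and $\kappa<\frac12+A+\delta\le2A$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{l3}
The function $G(\mu,\ell):=Z(T_*-,\mu)\ge T_*$ is finite and continuous, and it is $C^1$ where $G>T_*$. A flame of speed $c$ exists if and only if $G(c^{-2},\ell)=1$. This flame is the only one with speed $c$, and it satisfies $U'>0>V'$.
\end{lemma}

Our sufficient conditions for uniqueness are the following.
\begin{description}
\item[(L)] $\ell\ge1/2$.
\item[(E)] The elasticity $n(u):=uf'(u)/f(u)$ is nonincreasing on $(\theta,1]$.
\item[(I)] $\theta\ge1/2$.
\end{description}

\begin{theorem}\label{main}
Assume {\rm (M)} and at least one of {\rm (L)}, {\rm (E)}, {\rm (I)}.
\begin{enumerate}
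\item[(a)] If $\theta>0$, there is exactly one flame. Its speed is a $C^1$ function of $\ell$ on $[1/2,\infty)$ in case {\rm (L)}, and on $(0,\infty)$ in cases {\rm (E)} and {\rm (I)}.
\item[(b)] If $\theta=0$, there is $c_*>0$ such that a flame of speed $c$ exists if and only if $c\ge c_*$. Moreover, $c_*$ is the increasing limit, as $\vartheta\downarrow0$, of the speeds of the flames for the rates $f\mathbf 1_{\{u>\vartheta\}}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{sharp}
Let $0<\ell<1/2$.
\begin{enumerate}
\item[(a)] For each $\alpha\in[0,1)$ and all sufficiently large $\beta$, there is a nonempty open interval of ignition temperatures $\theta$ for which the Arrhenius law \eqref{arr} has at least three flames with different speeds.
\item[(b)] There is a rate satisfying {\rm (M)} with $\theta=0$ whose set of admissible speeds is disconnected.
\end{enumerate}
\end{theorem}

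\begin{remark}
a) Together, the theorems show that all nondecreasing ignition rates have a unique flame if and only if $\ell\ge1/2$.

b) Here is a heuristic explanation of the threshold, which is not used in the proofs. Ahead of the main reaction zone, the temperature relaxes like $e^{-s}$ and the reactant like $e^{-\ell s}$. If a weak reaction of rate $\eta$ persists there, then $q\,\partial_\mu Z$ behaves like $C_1e^{-s}-C_2\eta e^{-\ell s}+C_3\eta^2$ with $C_i>0$. For $\ell<1/2$ the middle term can dominate.

c) The case $\ell\ge1$ of Theorem \ref{main} and the case $f=u^n$ of its part (b) are known, as is the mere possibility of non-uniqueness for $\ell<1$. We have not compared our arguments with the details of \cite{BM,Bo,CLQ}, and no result of these papers is used below.

d) The ignition temperatures in Theorem \ref{sharp}(a) are small: $\theta=O(\beta^2e^{-\beta/(1-\alpha)})$. We do not describe the whole region of non-uniqueness, and we do not study stability.
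\end{remark}

Section 2 specializes the results to the usual kinetics. Nondegeneracy of flames is proved in Section 3, and Theorems \ref{main} and \ref{sharp} are deduced in Section 4. Lemmas \ref{l1}--\ref{l3} are proved in the Appendix.

\section{Applications}

\subsection{The Arrhenius law}
Let $\mathcal T_u<\mathcal T_i<\mathcal T_b$ be the absolute temperatures of the fresh gas, of ignition and of the burnt gas. The rate $\exp(-E/\mathcal T)$, cut off at $\mathcal T_i$, takes the form \eqref{arr} with
\[
\alpha=1-\frac{\mathcal T_u}{\mathcal T_b},\qquad \beta=\frac{\alpha E}{\mathcal T_b},\qquad \theta=\frac{\mathcal T_i-\mathcal T_u}{\mathcal T_b-\mathcal T_u}.
\]

\begin{theorem}
Let $f$ be given by \eqref{arr} with $\theta>0$. The flame is unique if $\ell\ge1/2$, if $\theta\ge1/2$, or if $\alpha\theta\ge1-\alpha$. For fixed $\alpha<1$, it is unique for all $\beta$ and $\theta$ if and only if $\ell\ge1/2$.
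\end{theorem}

\begin{proof}
We have $n(u)=\beta u/(1-\alpha+\alpha u)^2$, and $n'(u)$ has the sign of $1-\alpha-\alpha u$. So (E) holds when $\alpha\theta\ge1-\alpha$. Now apply Theorems \ref{main} and \ref{sharp}.
\end{proof}

The inequality $\alpha\theta\ge1-\alpha$ means $\mathcal T_i\ge2\mathcal T_u$. For example, a mixture at $300\,$K that ignites at $600\,$K or above has a unique flame, whatever its Lewis number and activation energy.

\subsection{Other kinetics}

\begin{corollary}
Let $\ell>0$ be arbitrary and let $k\ge1$. The rate $(u-\theta)_+^k$, $0<\theta<1$, has a unique flame. For each of the rates
\[
e^{-\beta/u},\qquad u^ke^{-\beta/u},\qquad \frac{u^k}{1+Ku^k}\qquad(\beta>0,\ K\ge0),
\]
the admissible speeds form a closed half-line.
\end{corollary}

\begin{proof}
The elasticities are $ku/(u-\theta)$, $\beta/u$, $k+\beta/u$ and $k/(1+Ku^k)$. All of them are nonincreasing.
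\end{proof}

The choice $K=0$ recovers the theorem of \cite{CLQ}.

\section{Associated variational equation}

In this section $\theta>0$. Our goal is the following nondegeneracy result.

\begin{theorem}\label{nd}
Assume {\rm (M)} and one of {\rm (L)}, {\rm (E)}, {\rm (I)}. If $G(\mu,\ell)=1$, then $\partial_\mu G(\mu,\ell)>0$.
\end{theorem}

With $T$ as the independent variable, \eqref{sys} reads $qZ_T=\mu vF(T)$, $qv_T=\ell(Z-v)$. Set
\[
\zeta=\mu\,\partial_\mu Z(T,\mu),\qquad \omega=\partial_\mu\big(\mu v(T,\mu)\big),\qquad X=\zeta/q,\qquad Y=\omega/v .
\]
Differentiating with respect to $\mu$ and returning to the variable $s$, we obtain
\begin{equation}\label{var}
\dot\zeta=\eta\omega-\kappa\zeta,\qquad \dot\omega=\ell(Z-\omega)-\ell(T-v)X .
\end{equation}
Since $\dot q=\rho-q=(\kappa-1)q$, it follows that
\begin{equation}\label{var2}
\frac{d}{ds}(q\zeta)+q\zeta=\eta q\omega,\qquad \frac{d}{ds}(\omega-v)+\ell(\omega-v)=-\ell(T-v)X,
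\end{equation}
and that
\begin{equation}\label{XY}
\dot X=(1-2\kappa)X+\kappa Y,\qquad \dot Y=A(1-Y)-\delta X .
\end{equation}
For $\ell<1$ we have $\delta>0$, so the feedback in \eqref{XY} is negative. By Lemma \ref{l1} and the identities $v=\ell Z/(a+\ell)$ and $\mu\sigma_\mu=\sigma(\sigma+\ell)/(2\sigma+\ell)$,
\begin{equation}\label{lim}
X(-\infty)=\frac{\sigma+\ell}{2\sigma+\ell}>0,\qquad Y(-\infty)=\frac{1+2\sigma}{1+\sigma}\,X(-\infty)>0 .
\end{equation}
If $G=1$, the orbit reaches $T_*$ at a finite time $s_*$, with $q(s_*)=\theta$ and $\zeta(s_*)=\mu\,\partial_\mu G$. So we have to prove that $\zeta(s_*)>0$.

We will repeatedly use a simple fact: if $y$ is bounded near $-\infty$ and $\dot y+ky\ge0$ on $(-\infty,s_0]$ for some $k>0$, then $y\ge0$ there.

\begin{lemma}\label{ub}
{\rm (a)} If $\ell\le1$ and $X\ge0$ on $(-\infty,s_0]$, then $\omega\le v$ and $\zeta\le Z/2$ there.

{\rm (b)} If $\omega\ge\gamma v$ on $(-\infty,s_0]$ for some $\gamma>0$, then $X\ge\gamma/2$ there.
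\end{lemma}

\begin{proof}
In case (a) we have $T\ge v$, so the second equation in \eqref{var2} gives $\omega\le v$. Both remaining claims follow by comparing the first equation in \eqref{var2} with the inequalities
\[
\Big(\frac d{ds}+1\Big)\frac{qZ}{2}=\frac{\rho(Z+q)}2\ge\rho q,\qquad 
\Big(\frac d{ds}+1\Big)\frac{q^2}{2}=\rho q-\frac{q^2}2\le\rho q . \qedhere
\]
\end{proof}

\begin{lemma}\label{easy}
If $\ell\ge1$, then $X\ge1/2$ along the orbit. If $\ell<1$ and $q(s_0)\ge T(s_0)$, then
\[
q/16\le\zeta\le Z/2\quad\text{and}\quad 0<\omega\le v\qquad\text{on }(-\infty,s_0].
\]
\end{lemma}

\begin{proof}
By \eqref{lim}, $X>0$ near $-\infty$. Consider any half-line on which $X\ge0$, contained in $(-\infty,s_0]$ in the second case. If $\ell\ge1$, then $T\le v$, and \eqref{var2} gives $\omega\ge v$. If $\ell<1$, Lemmas \ref{l2}(ii) and \ref{ub}(a) give
\[
\dot\omega+\ell\omega\ge\ell Z\Big(1-\frac{e-1}{2}\Big)\ge\frac{\ell Z}{8},
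\]
whence $\omega\ge v/8$. By Lemma \ref{ub}(b), $X\ge1/2$ in the first case and $X\ge1/16$ in the second. In particular $X$ has no first zero, and the estimates hold throughout.
\end{proof}

In general $Y$ may become negative, and even large. The next lemma confines $(X,Y)$ to the region $Y>\delta X-\sqrt{X/2}$.

\begin{lemma}\label{half}
If $1/2\le\ell<1$, then $X>0$ along the orbit.
\end{lemma}

\begin{proof}
Suppose that $X$ has a first zero $s_1$. On $(-\infty,s_1]$, Lemmas \ref{ub}(a) and \ref{l2}(iii) yield
\begin{equation}\label{key}
\delta^2X\le\frac18,\qquad (1-\ell)jX=\frac{(1-\ell)\ell\zeta}{v}\le\frac A4 .
\end{equation}
Put
\[
N=\delta X-Y,\qquad B=\sqrt{X/2}-N .
\]
By \eqref{key}, $\delta X\le\frac12\sqrt{X/2}$. So $B>0$ near $-\infty$, where $Y>0$.

\emph{Claim I: $B>0$ on $(-\infty,s_1)$.} From \eqref{sys} we have
\begin{equation}\label{del}
\dot\delta=(1-\ell)j-A\delta .
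\end{equation}
Together with \eqref{XY}, this gives
\[
\dot N=(1-\ell)jX-A-AN+2(1-\kappa)\delta X+\kappa\delta Y .
\]
Consider a zero of $B$ in $(-\infty,s_1)$. At that point $N>0$ and $X=2N^2$. Set $\tau=2\delta N$. Then $\tau^2=2\delta^2X$, so $0<\tau\le1/2$, and
\[
\delta X=\tau N,\qquad Y=-(1-\tau)N .
\]
Therefore
\[
\frac d{ds}\sqrt{X/2}=\frac{\dot X}{4N}=\Big(\frac12-\kappa\Big)N-\frac{\kappa(1-\tau)}4 ,
\]
and, by \eqref{key},
\[
\dot B\ge\frac{3A-\kappa}4+\frac{\kappa\tau}4+NE,\qquad E:=\frac12+A-\kappa-2(1-\kappa)\tau+\kappa\delta(1-\tau).
\]
If $\kappa\le1$, then $A\ge1/2$ gives $E\ge(1-\kappa)(1-2\tau)\ge0$. If $\kappa>1$, then Lemma \ref{l2}(iii) gives $E\ge-\delta+\delta(1-\tau)=-\delta\tau$, and so $NE\ge-\tau^2/2\ge-\kappa\tau/4$. In both cases
\[
\dot B\ge\frac{3A-\kappa}{4}\ge\frac A4>0,
\]
because $\kappa\le2A$. Hence $B$ has no first zero, which proves the claim.

\emph{Claim II: $X(s_1)=0$ is impossible.} By Claim I, $Y(s_1)=B(s_1)\ge0$. If $Y(s_1)>0$, then $\dot X\ge(1-2\kappa)X$ just before $s_1$, and $X$ cannot reach zero. If $Y(s_1)=0$, let $t=s_1-s\downarrow0$ and evaluate $A$ and $\kappa$ at $s_1$. Then \eqref{XY} gives $Y=-At+o(t)$ and $X=\kappa At^2/2+o(t^2)$. Consequently
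\[
B=\Big(\tfrac12\sqrt{\kappa A}-A\Big)t+o(t)<0
\]
for small $t$, again because $\kappa\le2A$. This contradicts Claim I.
\end{proof}

It remains to treat condition (E). Here a different independent variable makes the variational equation cooperative. Suppose that $G=1$, and on $(-\infty,s_*)$ define
\[
u=1-T,\qquad p=q/u,\qquad m=\rho/u,\qquad g=m-p(1-p),\qquad \Gamma=a-(n(u)-1)p .
\]
Then $0<p<1$, $p(-\infty)=0$, $p(s_*-)=1$, and
\begin{equation}\label{pm}
\dot p=g,\qquad \dot u=-pu,\qquad \dot m=m\Gamma,\qquad \dot a=\ell\mu f(u)-a(a+\ell).
\end{equation}
Under (E), $n=n(u(s))$ is a nondecreasing function of $s$. Since $\eta$ is nonincreasing and $v\le1$, we have $1-Z(s)\le\eta(s)(s_*-s)$. Therefore, for some $c_0>0$,
\begin{equation}\label{end}
u^2g=\rho u-q(1-Z)\ge c_0\,\eta>0\qquad\text{for $s<s_*$ close to }s_* .
\end{equation}

\begin{lemma}\label{pmon}
If {\rm (E)} holds and $G=1$, then $g>0$ on $(-\infty,s_*)$.
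\end{lemma}

\begin{proof}
As $s\to-\infty$ we have $\kappa\to1+\sigma$, so $g/p=\kappa-1+p\to\sigma>0$. In view of \eqref{end}, if $g$ vanishes at all, it has a first zero $s_1$ and a last zero $s_2<s_*$. Since $\dot g=m\Gamma-(1-2p)g$, we get $\Gamma(s_1)\le0\le\Gamma(s_2)$. In particular $n(s_1)>1$. Thus $\dot\eta(s_1)<0$, and $\dot a<0$ on $[s_1,s_*)$ by Lemma \ref{l2}(i).

If $s_1=s_2$, then $g=\Gamma=\dot g=0$ at this point and $\ddot g=m(\dot a-\dot np)<0$. This is incompatible with $g>0$ on the left. So $s_1<s_2$. With $p_i=p(s_i)$ we have
\[
(n(s_1)-1)p_2\le(n(s_2)-1)p_2\le a(s_2)<a(s_1)\le(n(s_1)-1)p_1,
\]
whence $p_2<p_1$.

The arcs $s\le s_1$ and $s\ge s_2$ are graphs $m=m_1(p)$, $0<p\le p_1$, and $m=m_2(p)$, $p_2\le p<1$. They lie above the curve $m=p(1-p)$ and meet it only at $p_1$ and $p_2$, respectively. Hence $m_2(p_2)<m_1(p_2)$ and $m_2(p_1)>m_1(p_1)$. At the first intersection of the graphs in $(p_2,p_1)$ we must therefore have $m_2'\ge m_1'$. However, both slopes equal $m\Gamma/g$ with the same values of $m$, $p$ and $g>0$. On the second arc $a$ is strictly smaller and $n$ is not smaller, so $\Gamma$ is strictly smaller. This is a contradiction.
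\end{proof}

\begin{lemma}\label{ela}
If {\rm (E)} holds and $G=1$, then $\zeta(s_*)>0$.
\end{lemma}

\begin{proof}
By Lemma \ref{pmon} we may use $p\in(0,1)$ as the independent variable. Differentiating at fixed $p$, set
\[
r=\mu\,\partial_\mu\ln u,\qquad y=\mu\,\partial_\mu\ln m,\qquad z=\mu\,\partial_\mu a .
\]
At fixed $T$ we have $\mu p_\mu=\zeta/u$, and $p_T=g/q$. Hence
\begin{equation}\label{r}
r=\frac{q\zeta}{u^2g}.
\end{equation}
Divide \eqref{pm} by $g$, differentiate with respect to $\mu$, and return to the variable $s$. This gives
\[
\dot r=\frac{pm}{g}\,y,\qquad 
\dot y=z-pu\,n'(u)\,r-\frac{m\Gamma}{g}\,y,\qquad 
\dot z=\ell\eta(1+nr)-\frac{m\dot a}{g}\,y-(2a+\ell)z .
\]
Since $n\ge0$, $n'\le0$ and $\dot a\le0$, this linear system is cooperative, and its forcing term is nonnegative.

Near $-\infty$ we have $r>0$ by \eqref{lim} and \eqref{r}. By Lemma \ref{l1}, $a$ and $m/p=\kappa$ are $C^1$ functions of $(p,\mu)$ near $p=0$, with values $\sigma$ and $1+\sigma$ at $p=0$. Thus $z\to\mu\sigma_\mu>0$ and $y\to\mu\sigma_\mu/(1+\sigma)>0$ as $s\to-\infty$. It follows that $r,y,z>0$ on $(-\infty,s_*)$, and that $r$ is increasing. In particular $\zeta(s_*)\ge0$.

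Suppose that $\zeta(s_*)=0$. By \eqref{var}, $|\dot\zeta|\le C\eta$ near $s_*$, so $\zeta(s)\le C\eta(s)(s_*-s)$. Then \eqref{end} and \eqref{r} give $r(s)\to0$ as $s\uparrow s_*$. This is impossible for a positive increasing function.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nd}]
Case (L) follows from Lemmas \ref{easy} and \ref{half}, and case (E) is Lemma \ref{ela}. In case (I) we have $q(s_*)=\theta\ge1-\theta=T(s_*)$, so Lemma \ref{easy} applies with $s_0=s_*$.
\end{proof}

\section{Global continuation of flames}

We first show that the flames form one global branch, and then that this branch can fold when $\ell<1/2$.

\subsection{Proof of Theorem \ref{main}(a)}
Let $J=[1/2,\infty)$ in case (L), and $J=(0,\infty)$ in the other two cases. By Lemma \ref{l3}, the flames correspond to the points of the closed set
\[
\Sigma=\{(\mu,\ell)\in(0,\infty)\times J:\ G(\mu,\ell)=1\}.
\]
By \eqref{apr}, $G<1$ for small $\mu$ and $G>1$ for large $\mu$, uniformly for $\ell$ in compact subsets of $J$. So every fibre of $\Sigma$ is nonempty and compact. By Theorem \ref{nd} and the implicit function theorem, $\Sigma$ is locally a $C^1$ graph over $\ell$, and every fibre is finite. Moreover, $G-1$ changes sign from $-$ to $+$ at each point of a fibre. Two consecutive zeros cannot both have this property, so each fibre is a single point $\mu(\ell)$. The local graphs therefore join into one $C^1$ branch over $J$, which passes through the classical flame at $\ell=1$. Note also that $G-1$ has the sign of $\mu-\mu(\ell)$. \hfill$\square$

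\subsection{Proof of Theorem \ref{main}(b)}
We need a trapping region.

\begin{lemma}\label{trap}
Let $\theta=0$, $0\le T_0<1$ and $0<\lambda<1$. Suppose that $F(T)\le K(1-T)$ on $[T_0,1]$, that $\mu K<\lambda(1-\lambda)$, and that $1-Z>\lambda(1-T)$ at $T=T_0$. Then $G=1$.
\end{lemma}

\begin{proof}
At a first point $T\in(T_0,1)$ where $1-Z=\lambda(1-T)$, we would have $Z_T\ge\lambda$. But at such a point $q=(1-\lambda)(1-T)$ and $v<1$, so $Z_T=\rho/q\le\mu K/(1-\lambda)<\lambda$. Hence $Z<1$ for all $T<1$.
\end{proof}

Fix $\ell$. For $0<\vartheta<1$, the rate $f\mathbf 1_{\{u>\vartheta\}}$ satisfies (M) and inherits (L) or (E). Its function $G$ is $Z(1-\vartheta,\mu)$. By part (a), there is $\mu_\vartheta$ such that $Z(1-\vartheta,\mu)-1$ has the sign of $\mu-\mu_\vartheta$. Since $Z$ increases strictly with $T$, the number $\mu_\vartheta$ increases strictly with $\vartheta$.

By Lemma \ref{l3}, the rate $f$ has a flame of speed $\mu^{-1/2}$ if and only if $Z(T,\mu)\le1$ for all $T<1$. This is equivalent to $\mu\le\mu_*:=\lim_{\vartheta\downarrow0}\mu_\vartheta$. Finally, Lemma \ref{trap} with $T_0=0$, $\lambda=1/2$ and $K=\sup f(u)/u$ shows that $\mu_*>0$. Take $c_*=\mu_*^{-1/2}$. \hfill$\square$

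\subsection{A fold of the Arrhenius branch}
Fix $\ell<1/2$ and $\alpha\in[0,1)$. Below, $C$ and $c_1$ denote positive constants that depend only on $\ell$ and $\alpha$, and $\beta$ is large. Put
\[
F(T)=e^{-\beta T/(1-\alpha T)},\quad 0\le T\le1,\qquad \Lambda=\frac{\beta}{1-\alpha},\qquad h=-\frac{F'}{F}.
\]
Then $F(1)=e^{-\Lambda}$ and $0<h\le C\beta$. The part of the orbit with $T\le1-\theta$ does not depend on the cut-off $\theta$, so we follow the orbit without a cut-off.

Since $F\ge e^{-\Lambda}$ and $T<Z$, the orbit reaches $Z=1$ in finite time at some $T=1-\Theta(\mu)<1$. The function $\Theta$ is $C^1$, because $Z_T=\kappa>0$. By Lemma \ref{l3}, the flames with ignition temperature $\theta$ correspond to the solutions of $\Theta(\mu)=\theta$. From \eqref{apr} we see that $\Theta(\mu)\le\mu$ and that $\Theta(\mu)\to1$ as $\mu\to\infty$.

\begin{lemma}\label{fold}
For all large $\beta$ there is $\mu$ such that $\Theta'(\mu)<0$ and $\Theta(\mu)\le C\beta^2e^{-\Lambda}$.
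\end{lemma}

\begin{proof}
\emph{Step 1: the choice of $\mu$.} The time that the orbit spends in $\{T\ge1/4,\ Z\le1\}$ depends continuously on $\mu$ and vanishes for large $\mu$. It tends to infinity as $\mu\to0$, because $\dot T=q\le\mu$. Choose $\mu$ for which this time equals $2\Lambda$, and shift $s$ so that
\[
T(0)=1/4,\qquad Z(2\Lambda)=1 .
\]
By \eqref{apr}, $1\ge2\mu\ell\int_0^{1/\beta}tF\,dt$, so $\mu\le C\beta^2$. Hence, on $[0,2\Lambda]$,
\[
\eta\le\varepsilon:=C\beta^2e^{-\beta/4},\qquad 1-Z\le2\Lambda\varepsilon,\qquad q\le e^{-s}+\varepsilon .
\]
In particular $q(0)\ge1/2$, and \eqref{apr} gives $\mu\ge\sigma\ge2$. So $\eta_*:=\mu e^{-\Lambda}$ satisfies
\begin{equation}\label{eta}
2e^{-\Lambda}\le\eta_*\le C\beta^2e^{-\Lambda}.
\end{equation}
Let $s_0=2\ln\beta$. On $[s_0,2\Lambda]$, the quantity $\beta(1-T)=\beta(q+1-Z)$ tends to zero uniformly as $\beta\to\infty$. Using also $\dot q+q=\eta v$ and $q(s_0)\le1$, we obtain
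\begin{equation}\label{late}
\eta_*\le\eta\le2\eta_*,\qquad q\le\beta^2e^{-s}+2\eta_*\qquad\text{on }[s_0,2\Lambda].
\end{equation}
Thus $\Theta(\mu)=q(2\Lambda)\le3\eta_*$.

\emph{Step 2: a lower bound for $\dot q(2\Lambda)$.} The function $e^{\ell s}(Z-v)$ is increasing, and $(Z-v)(0)\ge q(0)\ge1/2$. So $\dot v\ge\frac\ell2e^{-\ell s}$ for $s\ge0$. By \eqref{late}, on $[s_0,2\Lambda]$,
\[
\ddot q+\dot q=\eta(\dot v-hvq)\ge\frac\ell2\,\eta_*e^{-\ell s}-C\beta\eta_*\big(\beta^2e^{-s}+\eta_*\big).
\]
Also $\dot q(s_0)\ge-1$. Integrating and using \eqref{eta}, we get
\begin{equation}\label{qdot}
\dot q(2\Lambda)\ge c_1e^{-(1+2\ell)\Lambda}-C\beta^5e^{-2\Lambda}.
\end{equation}

\emph{Step 3: the variation.} Normalize the nearby orbits by $T(0)=1/4$, and let a hat denote $\mu\,\partial_\mu$ at fixed $s$. Since $q(0)\ge T(0)$, Lemma \ref{easy} gives
\[
\hat Z(0)=\zeta(0)\in[\tfrac1{32},\tfrac12],\qquad |\hat v(0)|=|\omega(0)-v(0)|\le1,\qquad \hat T(0)=0 .
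\]
The variations satisfy
\[
\frac{d\hat Z}{ds}=\hat\rho=\eta\,(v+\hat v-hv\hat T),\qquad \frac{d\hat v}{ds}=\ell(\hat Z-\hat v),\qquad \frac{d\hat T}{ds}=\hat Z-\hat T .
\]
As long as $|\hat Z|\le1$, we have $|\hat v|,|\hat T|\le1$, hence $|\hat\rho|\le C\beta\eta$ and $|\hat Z-\hat Z(0)|\le C\beta\Lambda\varepsilon<1/64$. These bounds therefore hold on all of $[0,2\Lambda]$.

The function $\hat q=\hat Z-\hat T$ satisfies $d\hat q/ds+\hat q=\hat\rho$ and $|\hat q(s_0)|\le2$. By \eqref{eta} and \eqref{late}, $|\hat q(2\Lambda)|\le C\beta\eta_*$. It follows that $\hat T(2\Lambda)\ge1/100$.

Now $\zeta=\hat Z-\kappa\hat T$, so $q\zeta=q\hat q-\dot q\hat T$. Since $1+2\ell<2$, the right side of \eqref{qdot} is positive for large $\beta$. Hence, at $s=2\Lambda$,
\[
q\zeta\le C\beta^5e^{-2\Lambda}-\frac{c_1}{100}\,e^{-(1+2\ell)\Lambda}<0 .
\]
Differentiating the identity $Z(1-\Theta(\mu),\mu)=1$ gives $\mu\kappa\,\Theta'(\mu)=\zeta(2\Lambda)<0$.
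\end{proof}

\subsection{Proof of Theorem \ref{sharp}}
(a) By Lemma \ref{fold}, there are $\mu_1<\mu_2$ with $\Theta(\mu_2)<\Theta(\mu_1)$. For each $\theta$ strictly between these two values, the equation $\Theta(\mu)=\theta$ has a root in each of the intervals $(0,\mu_1)$, $(\mu_1,\mu_2)$ and $(\mu_2,\infty)$.

(b) Fix such a $\theta$ and put $T_1=1-\theta$. Then $Z(T_1,\mu_1)>1>Z(T_1,\mu_2)$. For small $d>0$, change $F$ on $[T_1,1]$ so that it stays smooth and nonincreasing on $[0,1]$ and equals $d(1-T)$ on $[T_1+d,1]$. The new rate satisfies (M) with ignition temperature zero. It has no flame for $\mu=\mu_1$, since $Z$ exceeds $1$.

For $\mu=\mu_2$, the derivative $(q^2)_T=2(\rho-q)$ is bounded independently of $d$, by \eqref{apr}. Hence $Z(T_1+d,\mu_2)\le Z_0<1$ for all small $d$, with $Z_0$ independent of $d$. Lemma \ref{trap} with $T_0=T_1+d$, $K=d$ and $\lambda=1-Z_0$ gives a flame for $\mu=\mu_2$ when $d$ is small. The same lemma with $T_0=0$ gives flames for all small $\mu$. So the set of admissible speeds is disconnected. \hfill$\square$

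\section{Appendix}

\subsection{Proof of Lemma \ref{l1}}
Extend $F$ from $[0,T_*)$ to a $C^1$ function on $\R$. The origin is a hyperbolic equilibrium of \eqref{sys}, with eigenvalues $\sigma$, $-\sigma-\ell$ and $-1$. The unstable eigenvector has positive components. This gives the first claim.

In the variables $T$, $a$ and $b=q/T$, the system becomes
\begin{equation}\label{blow}
\dot T=bT,\qquad \dot a=\ell\mu F(T)-a(a+\ell),\qquad \dot b=(1+b)\Big(\frac{\ell\mu F(T)}{a+\ell}-b\Big).
\end{equation}
Conversely, each solution of \eqref{blow} with $a,b,T>0$ gives a solution of \eqref{sys} through $Z=(1+b)T$ and $v=\ell Z/(a+\ell)$. The equilibrium $(0,\sigma,\sigma)$ of \eqref{blow} has eigenvalues $\sigma$, $-2\sigma-\ell$ and $-1-\sigma$. Its local unstable manifold is a graph over $T$ which is $C^1$ in $(T,\mu,\ell)$. The half of this graph with $T>0$ is the orbit.

Integrating \eqref{sys} from $-\infty$, we obtain
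\begin{equation}\label{rep}
Z=\int_{-\infty}^s\rho(t)\,dt,\qquad q=\int_{-\infty}^se^{t-s}\rho(t)\,dt,\qquad Z-v=\int_{-\infty}^se^{\ell(t-s)}\rho(t)\,dt .
\end{equation}
So $\dot T$ and $\dot v$ are positive as long as $\rho$ is. Hence $\rho$ stays positive while $T<T_*$. There is no blow-up, because $F$ is bounded. If $T$ stayed below some $T_1<T_*$ for all time, then $\rho$, and with it $q=\dot T$, would be bounded away from zero for large $s$, which is absurd. Since $\dot T>0$, the $C^1$ dependence extends to all $T<T_*$. \hfill$\square$

\subsection{Proof of Lemma \ref{l2}}
(i) By \eqref{blow}, $\ddot a+(2a+\ell)\dot a=\ell\dot\eta$ and $\dot a(-\infty)=0$. Hence
\[
\dot a(s)=\ell\int_{-\infty}^s\dot\eta(t)\exp\Big(-\int_t^s(2a+\ell)\Big)dt,
\]
which gives the claims about $\dot a$. Then $\ell\eta/(a+\ell)\le a\le\sigma$, so $\dot b\le(1+b)(\sigma-b)$. Since $b(-\infty)=\sigma$, we get $b\le\sigma$.

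For fixed $s$, let $\langle\cdot\rangle$ be the mean with respect to the probability measure $\rho(t)\,dt/Z(s)$ on $(-\infty,s)$, and put $x=e^{t-s}\in(0,1)$. By \eqref{rep},
\[
T=Z\langle1-x\rangle,\qquad v=Z\langle1-x^\ell\rangle .
\]
So $T-v$ has the sign of $1-\ell$, and $v\ge\min\{1,\ell\}T$. The second inequality in \eqref{apr} now follows from $ZZ_T\ge qZ_T=\mu vF$.

For $\ell<1$, put $w=\langle x^\ell\rangle=a/(a+\ell)$. Jensen's inequality gives
\begin{equation}\label{jen}
q/Z=\langle x\rangle\ge w^{1/\ell}.
\end{equation}

(ii) Let $\bar v=\int_{-\infty}^se^{t-s}v(t)\,dt$. Since $a$ is nonincreasing, $v(t)\le v(s)e^{a(s)(t-s)}$ for $t\le s$, and so $\bar v\le v/(1+a)$. Using $Z=v+\dot v/\ell$, we find
\[
T=\int_{-\infty}^se^{t-s}Z(t)\,dt=\frac{v-(1-\ell)\bar v}{\ell}\ge\frac{v(a+\ell)}{\ell(1+a)}=\frac Z{1+a}.
\]
Thus $q(s_0)\ge T(s_0)$ implies $a(s_0)\ge1$, and hence $a\ge1$ on $(-\infty,s_0]$. On this half-line \eqref{jen} gives $q/Z\ge(1+\ell)^{-1/\ell}>1/e$, that is, $T<(e-1)q$.

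(iii) Write $w=e^{-2\xi}$ with $\xi>0$, and let $k=1/\ell-1\in(0,1]$. By \eqref{jen} and the inequality $\sinh k\xi\le k\sinh\xi$,
\[
\delta=\ell\,\frac{w-\langle x\rangle}{1-w}\le\ell\,\frac{w-w^{1/\ell}}{1-w}
=\ell\,e^{-\xi/\ell}\,\frac{\sinh k\xi}{\sinh\xi}\le(1-\ell)\,w^{1/(2\ell)}\le\frac12\sqrt{q/Z}.
\]
This is the first inequality. Next, let $R=\frac12+A+\delta-\kappa$. As $s\to-\infty$,
\[
A\to\ell+\sigma,\qquad \kappa\to1+\sigma,\qquad \delta\to\frac{(1-\ell)\sigma}{1+\sigma}>0,
\]
so $R(-\infty)>0$. We have $\dot A=\kappa j-aA$ and, because $\dot\eta\le0$, also $\dot\kappa\le\kappa(1+a-\kappa)$. At a zero of $R$,
\[
\kappa-A=\tfrac12+\delta,\qquad \kappa-1-a=\ell-\tfrac12+\delta,\qquad \kappa-2A=\tfrac12-\ell-j .
\]
Using \eqref{del} and $a=j+\delta$, we get at such a point
\[
\dot R\ge j(\kappa-A+1-\ell)+\delta(\kappa-2A)+\kappa\big(\ell-\tfrac12\big)
=j+\big(\ell-\tfrac12\big)\big(\tfrac12+\ell+\delta\big)>0 .
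\]
Hence $R$ has no first zero. Finally, $\frac12+\delta\le\ell+j+\delta=A$. \hfill$\square$

\subsection{Proof of Lemma \ref{l3}}
By \eqref{apr}, $Z\le(1+\sigma)T$, so $G$ is finite. The derivative $(q^2)_T=2(\rho-q)$ is bounded locally uniformly in $(\mu,\ell)$. Hence $q(T,\mu)$ converges locally uniformly as $T\uparrow T_*$, and $G$ is continuous. If $G>T_*$, the orbit of the extended system crosses the plane $T=T_*$ transversally in finite time, so $G$ is $C^1$ nearby.

A flame gives a nonconstant solution of \eqref{sys} that tends to $0$ at $-\infty$ and has $T\ge0$. It therefore coincides with the orbit while $T<T_*$. Formulas \eqref{rep} hold for it on all of $\R$, so $\dot T>0$ and $\dot v>0$, that is, $U'>0>V'$. If $\theta>0$, then $Z$ is constant once $T$ has passed $T_*$, and $Z(+\infty)=1$ forces $G=1$. If $\theta=0$, then $Z\le1$, and so $1=T_*\le G\le1$. In both cases the profile is determined by $\mu$.

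Conversely, let $G=1$. If $\theta>0$, continue the orbit beyond $T_*$ with $Z\equiv1$. Then $T$ and $v$ increase to $1$. If $\theta=0$, then $T,v<Z<1$ for all $s$, the orbit is global, and $(Z,v,T)\to(1,1,1)$. Either way we obtain a flame. \hfill$\square$

\begin{thebibliography}{99}
\bibitem{BM} R. D. Bachelis and V. G. Melamed, On the non-uniqueness of the stationary solution of the system of equations of combustion theory (in Russian), \emph{Dokl. Akad. Nauk SSSR} 163 (1965).
\bibitem{BNS} H. Berestycki, B. Nicolaenko and B. Scheurer, Traveling wave solutions to combustion models and their singular limits, \emph{SIAM J. Math. Anal.} 16 (1985) 1207--1242.
\bibitem{BN} J. Billingham and D. J. Needham, The development of travelling waves in quadratic and cubic autocatalysis with unequal diffusion rates. I, \emph{Philos. Trans. Roy. Soc. London Ser. A} 334 (1991) 1--24.
\bibitem{Bo} A. Bonnet, Non-uniqueness for flame propagation when the Lewis number is less than 1, \emph{European J. Appl. Math.} 6 (1995) 287--306.
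\bibitem{CLQ} X. Chen, G. Liu and Y. Qi, The existence of minimum speed of traveling wave solutions to a non-KPP isothermal diffusion system, \emph{J. Differential Equations} 263 (2017) 1695--1707.
\bibitem{CQ} X. Chen and Y. Qi, Sharp estimates on minimum travelling wave speed of reaction diffusion systems modelling autocatalysis, \emph{SIAM J. Math. Anal.} 39 (2007) 437--448.
\bibitem{GT} A. Gomez and S. Trofimchuk, Global continuation of monotone wavefronts, \emph{J. London Math. Soc.} (2) 89 (2014) 47--68; arXiv:1210.6419.
\bibitem{HL} J. K. Hale and X.-B. Lin, Heteroclinic orbits for retarded functional differential equations, \emph{J. Differential Equations} 65 (1986) 175--202.
\bibitem{Ka} Ya. I. Kanel', On the stationary solution of a system of equations of combustion theory (in Russian), \emph{Dokl. Akad. Nauk SSSR} 149 (1963) 367--369.
\bibitem{MPS} J. Mallet-Paret and G. R. Sell, Systems of differential delay equations: Floquet multipliers and discrete Lyapunov functions, \emph{J. Differential Equations} 125 (1996) 385--440.
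\bibitem{Ma} M. Marion, Qualitative properties of a nonlinear system for laminar flames without ignition temperature, \emph{Nonlinear Anal.} 9 (1985) 1269--1292.
\bibitem{TV} S. Trofimchuk and V. Volpert, Global continuation of monotone waves for a unimodal bistable reaction-diffusion equation with delay, arXiv:1706.03403.
\bibitem{VVV} A. I. Volpert, Vit. A. Volpert and Vl. A. Volpert, \emph{Traveling wave solutions of parabolic systems}, American Mathematical Society, Providence, 1994.
\bibitem{ZBLM} Ya. B. Zeldovich, G. I. Barenblatt, V. B. Librovich and G. M. Makhviladze, \emph{The mathematical theory of combustion and explosions}, Consultants Bureau, New York, 1985.
\end{thebibliography}

\end{document}
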